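\documentclass[aps,onecolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\la{\langle}
\def\ra{\rangle}
\def\bj{\mathbf{j}}
\def\dss{\frac{ds}{s}}

\begin{document}

\title{Definedness of dynamics in infinite particle systems:\\ the role of the range and of the sign of the pair interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when Newton's equations can be solved in an infinite, statistically homogeneous system of particles in $d$ dimensions, for a pair force behaving as $g/r^{\gamma+1}$ at large separation with $\gamma>\max(d-4,-2)$. Gabrielli, Joyce, Marcos and Sicard classified such interactions through the distribution of the force at a fixed time. They argued by linearization that a dynamics exists if and only if $\gamma\geq d-2$. We treat the nonlinear equations and prove that this threshold is correct for attractive forces only. For $\gamma\geq d-2$ and particles with a hard core, every homogeneous state with finite kinetic energy, core energy and force variance has an evolution for all times, and the force variance stays finite. This includes Newtonian gravity in three dimensions. For $\gamma<d-2$ and a {\it repulsive} force, a global evolution exists from every state of finite energy, so the proposed condition is not necessary. For $\gamma<d-2$ and an {\it attractive} force, a homogeneous solution of finite energy can exist only if the initial state obeys a screening sum rule. In three dimensions this excludes any such solution, on any time interval, from a Poisson distribution with $0<\gamma<1$, although the initial force has finite variance for $\gamma>1/2$.
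\end{abstract}

\maketitle

\section{Introduction}

When a pair potential decays as $1/r^\gamma$ with $\gamma\leq d-1$, the sum which gives the force on a particle in an infinite uniform system does not converge absolutely. It can be given a meaning by screening the interaction and then letting the screening length diverge, which is Kiessling's formulation \cite{kiessling} of the prescription of Jeans. Gabrielli, Joyce, Marcos and Sicard \cite{GJMS} based a classification of pair interactions on the probability distribution function (PDF) of this force. No regularization is needed for $\gamma>d-1$. For smaller $\gamma$, and a structure factor $S(k)\sim k^\nu$ at small $k$, the regularized force has finite variance when
\be
\nu>d-2\gamma-2 .
\label{static}
\ee
By linearizing the continuity equation over an infinitesimal time, they further concluded that a dynamics can be defined in the infinite system if and only if $\gamma\geq d-2$, gravity being the marginal case. Their analysis concerns the forces at one instant. It neither constructs a solution of the equations of motion nor excludes one. The existence theorems for infinite systems known to us, on the other hand, concern rapidly decaying forces or one dimension (see Sec.~\ref{sec:disc}).

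In this article we decide the question for the nonlinear equations, within the class of statistically homogeneous solutions of finite energy defined in Sec.~\ref{sec:general}. There are three cases.
\begin{itemize}
\item For $\gamma\geq d-2$, either sign of the force, and particles with a hard core, the condition that the force have finite variance is propagated in time, and it suffices for a global solution. The kinetic energy per particle grows at most as a power of time for $\gamma>d-2$, and at most exponentially for gravity (Theorem~\ref{th1}).
\item For $\gamma<d-2$ and a repulsive force, a global solution exists from every state of finite energy (Theorem~\ref{th2}).
\item For $\gamma<d-2$ and an attractive force, a solution can exist only if the growing part of the initial density fluctuation at scale $R$ is at most of order $R^{-(d-\gamma)+\varepsilon}$, for every $\varepsilon>0$ (Theorem~\ref{th3}). For each such $\gamma$ there are states of finite energy which violate this condition.
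\end{itemize}
The last two results cover both hard cores and the bounded forces considered in \cite{GJMS}. For hard cores the three together give a necessary and sufficient condition: a dynamics exists from all the states considered if and only if {\it the force is repulsive at large distances or $\gamma\geq d-2$}.

The origin of these results is easily described. A density mode of small wavenumber $k$ responds at a rate $\Lambda(k)\propto k^{(\gamma+2-d)/2}$, which is unbounded for $\gamma<d-2$. The mode grows as $\cosh\Lambda t$ if the force is attractive, and oscillates as $\cos\Lambda t$ if it is repulsive. An expansion in powers of $t$ diverges in both cases, but only in the first is the divergence real. To go beyond linear theory we use two facts. Matter of bounded density which has moved a distance $D$ can release an energy per particle of order at most $D^{d-\gamma}$. For $\gamma\geq d-2$ this grows no faster than $D^2$, so $D$ stays finite. Further, momentum conservation makes the nonlinear terms act on a long wave only through the divergence of a stress. A stress of finite mean is too weak to hold back modes whose growth rate diverges.

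The paper is organized as follows. In Sec.~\ref{sec:general} we specify the forces, the states and the notion of solution. In Sec.~\ref{sec:exist} we construct the dynamics as a limit of periodic systems. In Sec.~\ref{sec:non} we derive the sum rule for attractive forces with $\gamma<d-2$ and apply it to standard point processes. In the conclusions we discuss earlier work and what remains open. Some elementary estimates are proved in the appendices.

\section{Forces and trajectories in uniform point processes: general results}
\label{sec:general}

\subsection{Pair forces}

The particles have unit mass and interact through a central force $f=-\nabla V$. At large $r=|x|$ its radial component is $g\,r^{-\gamma-1}$, plus a remainder which is $O(r^{-d-1-\zeta})$ together with its derivative, for some $\zeta>0$. The force is repulsive for $g>0$ and attractive for $g<0$. Throughout we assume
\be
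\gamma>\max(d-4,-2),\qquad\text{and we write}\qquad \alpha=d-\gamma<4 .
\ee
Gravity corresponds to $\alpha=2$. For $d\leq3$ this range contains all the exponents $\gamma>-1$ considered in \cite{GJMS}. At short distances we allow two behaviors.
\begin{itemize}
\item[(S)] {\it Soft core}: $V\in C^2(\R^d)$. We consider this case only for $\alpha>2$.
\item[(H)] {\it Hard core}: $V=+\infty$ for $r\leq a$, $V$ is $C^2$ for $r>a$, and $V\to+\infty$ as $r\downarrow a$. For every $\varepsilon>0$ we have $|V'|\leq C_\varepsilon V^{1+\varepsilon}$ near $a$. An example is $V=\exp[1/(r-a)]$ near $a$.
\end{itemize}

Let $p_s(x)=(2\pi s^2)^{-d/2}e^{-r^2/2s^2}$ and $h_s=p_{s/\sqrt2}$, so that $h_s*h_s=p_s$. Define
\be
f_s=-\kappa s^\alpha\nabla p_s,\qquad \kappa=\frac{(2\pi)^{d/2}\,2^{-\gamma/2}}{\Gamma(1+\gamma/2)}\,g .
\ee
Then $\int_0^\infty f_s\,ds/s=g\,x/r^{\gamma+2}$. We can therefore write
\be
f=-\nabla V_0+\int_1^\infty f_s\dss,\qquad V_0=\Theta^4+V_1 .
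\label{split}
\ee
Here $V_1\in C^2(\R^d)$ is $O(r^{-d-\zeta})$, and its first two derivatives are $O(r^{-d-1-\zeta})$. In case (S), $\Theta=0$. In case (H), $\Theta$ is $V_0^{1/4}$ times a smooth cutoff equal to one near the core, and $V_1$ vanishes inside the core. Thus $\Theta$ vanishes for $r\geq r_c$, for some $r_c$, and for $r>a$
\be
|\nabla\Theta|\leq C_\varepsilon(1+\Theta)^{1+\varepsilon}\,\mathbf 1_{r\leq r_c}.
\label{steep}
\ee
The potential of the scales $1\leq s\leq R$, and its Fourier transform, are
\be
V^R=\kappa\int_1^R s^\alpha p_s\dss,\qquad \hat V^R(k)=\kappa\int_1^R s^\alpha e^{-s^2k^2/2}\dss .
\ee

\subsection{States and the force field}

A {\it state} is a translation invariant point process $\{x_i\}$ of mean density $n_0>0$, marked by velocities $v_i$. We write
\[
n=\sum_i\delta_{x_i},\qquad \delta n=n-n_0,\qquad \bj=\sum_i v_i\delta_{x_i},\qquad x_{ij}=x_i-x_j .
\]
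The integral of $\phi$ against $n$ is $\la\phi,n\ra$, the ensemble average is $\E$, and $\|X\|=(\E|X|^2)^{1/2}$. The spectral measure $\sigma$ is defined by $\|\la\phi,\delta n\ra\|^2=\int|\hat\phi|^2d\sigma$. It equals $n_0S(k)\,dk/(2\pi)^d$ when it has a density.

The smoothed density fluctuation and the force due to the scale $s$ are
\be
\rho_s=h_s*\delta n,\qquad F_s=f_s*n=-\kappa s^\alpha\,h_s*\nabla\rho_s .
\ee
With $Q$ the unit cube, the kinetic and core energies per unit volume are
\be
K=\frac12\E\sum_{x_i\in Q}|v_i|^2,\qquad U=\frac12\E\sum_{x_i\in Q}\sum_{j\neq i}\Theta(x_{ij})^4 .
\ee
Large scale fluctuations are measured by
\be
\Phi_R^2=\Big\|\int_1^RF_s\dss\Big\|^2=\int k^2(\hat V^R)^2d\sigma,\qquad
W_R=\int_1^Rs^\alpha\|\rho_s\|^2\dss=\frac1\kappa\int\hat V^Rd\sigma .
\ee
Both increase with $R$, and we omit the subscript for their limits. Thus $\Phi^2$ is the variance of the long-range part of the force, and $\kappa W/2$ is the corresponding potential energy per unit volume. We put
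\be
I_R=\begin{cases}\Phi_R^2,&\alpha\leq2,\\ W_R,&\alpha>2,\end{cases}\qquad\qquad \mathcal E=K+U+I ,
\ee
and call a state {\it admissible} if $\mathcal E<\infty$. For $S(k)\sim k^\nu$, the condition $\Phi<\infty$ is exactly Eq.~(\ref{static}), while $W<\infty$ means $\nu>-\gamma$. In each range of $\alpha$ we have thus imposed the weaker of these two conditions. We use the same definitions for processes whose mean density differs from $n_0$.

The following two estimates are proved in Appendix~\ref{app:fields}.

\begin{lemma}\label{lem1}
Let $\eta=\min(1,2-\alpha/2)>0$. For $3\leq s\leq R$,
\[
\Big\|\sup_{|x|\leq M}|\nabla F_s(x)|\Big\|\leq C_M\,I_R^{1/2}\,s^{-\eta}.
\]
\end{lemma}

\begin{lemma}\label{lem2}
Let $\alpha>2$. Then $\E\,n(Q)^2\leq C(1+W)$, and for $s\geq1$
\[
\|\la\phi,\delta n\ra\|\leq C(1+W)^{1/2}s^{-\alpha/2}\int\big(|\phi|+s^{d+2}|\nabla^{d+2}\phi|\big)dx .
\]
\end{lemma}

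By Lemma~\ref{lem1}, the difference of the forces on two particles of an admissible state,
\be
F_i-F_j=F^0_i-F^0_j+\int_1^\infty\big[F_s(x_i)-F_s(x_j)\big]\dss,\qquad F_i^0=-\sum_{l\neq i}\nabla V_0(x_{il}),
\label{diff}
\ee
converges absolutely with probability one. Appendix~\ref{app:screen} shows that it coincides with the value given by the exponential screening of \cite{kiessling,GJMS}.

\subsection{Definition of the dynamics}

As emphasized in \cite{GJMS,GJ}, only relative motions have a meaning in a system without a center. We call {\it homogeneous solution} on $[0,T]$, issued from an admissible state, a random family of absolutely continuous paths $x_i(t)$ with the following properties.
\begin{enumerate}
\item The points $x_i(0)$, marked by the initial velocities $v_i^0$ and the displacements $x_i(\cdot)-x_i(0)$, form a translation invariant process. The law of $\{(x_i(0),v_i^0)\}$ is that of the given state.
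\item The quantity $\mathcal E(t)$, computed with $v_i=\dot x_i$, is essentially bounded on $[0,T]$.
\item With probability one, for all $i,j$ and $t\leq T$,
\be
x_{ij}(t)=x_{ij}(0)+t\,(v_i^0-v_j^0)+\int_0^t(t-t')\,(F_i-F_j)(t')\,dt' .
\label{newton}
\ee
\end{enumerate}
A solution is {\it global} if this holds for every $T$. The paths need not be determined by the initial configuration. By translation invariance the mean density is $n_0$ at all times, and in averages such as $K(t)$ the condition $x_i(t)\in Q$ may be replaced by $x_i(0)\in Q$.

The next two statements use only property 1 and the bounds which they mention. They are proved in Appendix~\ref{app:paths}.

\begin{lemma}\label{lem3}
Suppose $K(t)\leq C$ for almost all $t\leq T$. The mean number of particles which visit a given unit ball during $[0,T]$, and whose path has length at least $M\geq0$, is at most $C'/(1+M)$.
\end{lemma}

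\begin{lemma}\label{lem4}
In case (H), suppose $U(0)<\infty$ and $K(t)+U(t)\leq C$ for almost all $t\leq T$. Then there is an almost surely finite random variable $Z$ such that
\[
\Theta(x_{ij}(t))\leq Z\,(1+|x_i(t)|)^{d+1}\qquad\text{for all }i\neq j\text{ and }t\leq T .
\]
In particular no two cores ever touch.
\end{lemma}

\section{Existence of dynamics in the infinite system limit}
\label{sec:exist}

We approximate the system by periodic ones, derive bounds which are uniform in the approximation, and pass to the limit.

\subsection{Periodic approximations}

Fix an admissible state. Keep the particles in $[0,L-r_c)^d$, with $r_c=0$ in case (S). Repeat them periodically with period $L$, and translate the result by an independent vector uniformly distributed in $[0,L)^d$. The process so obtained is translation invariant. Its mean density, $K$ and $U$ do not exceed those of the original state, and $\E\,n(Q)^2$ is bounded uniformly in $L$.

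With probability $1-O(M/L)$ over the translation, the ball $|x|\leq M$ lies in a single copy of the box, where the process has the original law. Hence the periodic state converges in law to the original one as $L\to\infty$. So does $\|\la\phi,\delta n\ra\|$ for each rapidly decreasing $\phi$. For each integer $R\geq3$ we can therefore choose $L=L(R)\geq R$ so that $I_R\leq I+1$ for the periodic state.

We evolve this state with the potential $V_0+V^R$. This is a finite Hamiltonian system on a torus, with a locally Lipschitz force and a potential energy bounded below. Its solution is global and satisfies property 1, with the periodic state as initial state. Since $h_s*h_s=p_s$, the energy of $V^R$ per unit volume differs from $\kappa W_R/2$ by a term which depends only on the number of particles. Averaging the conservation of energy gives
\be
K(t)+U(t)+U_1(t)+\frac\kappa2W_R(t)=\text{const},
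\label{energy}
\ee
where $U_1$ is the energy of $V_1$ per unit volume. We have $|U_1(0)|\leq C$. In case (H) the particles stay a distance $a$ apart, so $|U_1(t)|\leq C$ at all times. Here and below, constants do not depend on $R$.

\subsection{Uniform bounds for $\gamma\geq d-2$}

Let $\alpha\leq2$, with a hard core and either sign of $g$. Let $n_*$ be the supremum of $h_1*n$ over all configurations whose points are at least $a$ apart. Then $0\leq h_s*n\leq n_*$ for all $s\geq1$. The Cauchy--Schwarz inequality gives
\be
|h_1*\bj|^2\leq(h_1*n)\Big(h_1*\sum_i|v_i|^2\delta_{x_i}\Big),\qquad\text{so that}\qquad \|h_1*\bj\|^2\leq2n_*K .
\ee
Define
\be
\Delta=n(t)-n(0),\qquad X=\int_0^th_1*\bj\,dt',\qquad D(t)=\int_0^t\sqrt{2n_*K(t')}\,dt' .
\ee
Then $\|X\|\leq D$, and the continuity equation reads $h_1*\Delta=-\nabla\cdot X$. The spectral measures of $\Delta$ and $X$ are therefore related by
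\be
e^{-k^2/2}\,d\sigma_\Delta\leq k^2\,d\sigma_X,\qquad\int d\sigma_X\leq D^2 .
\label{cont}
\ee

We first bound $Y=\int_1^Rs^\alpha\|h_s*\Delta\|^2ds/s$. Take any $\ell\geq1$. For $s\leq\ell$ we use $|h_s*\Delta|\leq n_*$. For $s>\ell$ we use $s^\alpha\leq\ell^{\alpha-2}s^2$, Eq.~(\ref{cont}), and the identity
\be
\int_1^\infty s^2e^{-s^2k^2/2}\dss=\frac{e^{-k^2/2}}{k^2}.
\label{ident}
\ee
This gives $Y\leq n_*^2\int_1^\ell s^{\alpha-1}ds+\ell^{\alpha-2}D^2$. Choosing $\ell=1$ for $\alpha=2$, and $\ell=1+D$ otherwise, we obtain
\be
Y\leq D^2\quad(\alpha=2),\qquad\qquad Y\leq C(1+D)^{\alpha'}\quad(\alpha<2),\qquad\alpha'=\max(\alpha,1).
\label{Y}
\ee

Next, $\kappa[W_R(t)-W_R(0)]/2$ is the sum of $\kappa Y/2$ and a term bilinear in $\delta n(0)$ and $\Delta$. Let $\sigma_0$ be the initial spectral measure. By Eq.~(\ref{cont}) and the Cauchy--Schwarz inequality, the bilinear term is bounded in modulus by
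\be
D\Big(\int k^2(\hat V^R)^2e^{k^2/2}d\sigma_0\Big)^{1/2}\leq D\big(e^{1/2}\Phi_R^2+\kappa^2\|\rho_1\|^2\big)^{1/2}_{t=0}\leq CD .
\ee
In the first inequality we split the integral at $|k|=1$. For $|k|>1$ we used $k^2|\hat V^R|\leq|\kappa|e^{-k^2/2}$, which follows from Eq.~(\ref{ident}). It is here that the finite variance of the initial force enters. Equation~(\ref{energy}) now yields
\be
K+U\leq C(1+D)+\tfrac12|\kappa|Y .
\label{KU}
\ee
The bound $k^2|\hat V^R|\leq|\kappa|$ also gives $\int k^2(\hat V^R)^2d\sigma_\Delta\leq\kappa^2Y$, whence
\be
\Phi_R(t)\leq\Phi_R(0)+|\kappa|\,Y^{1/2}.
\label{Phi}
\ee

Since $\dot D^2=2n_*K$, Eqs.~(\ref{Y}) and (\ref{KU}) close. For $\alpha=2$ they give $\dot D\leq\lambda_*D+C$ with $\lambda_*^2=|\kappa|n_*$. For $\alpha<2$ they give $\dot D\leq C(1+D)^{\alpha'/2}$. Integrating, and inserting the result in Eqs.~(\ref{KU}) and (\ref{Phi}), we find
\be
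K+U+I_R\leq\begin{cases}C\,e^{2\lambda_*t},&\alpha=2,\\[2pt] C\,(1+t)^{2\alpha'/(2-\alpha')},&\alpha<2 .\end{cases}
\label{growth}
\ee

\subsection{Uniform bounds for repulsive forces with $\gamma<d-2$}

Let $\alpha>2$ and $g>0$. In case (S) we assume that $V_0$ is stable, i.e., $\sum_{i<j}V_0(x_{ij})\geq-BN$ for some constant $B$ and all configurations of $N$ points. This holds for instance if $V_0\geq0$. Applied to a large number of periods, stability gives $U_1\geq-Bn_0$. In both cases (S) and (H), all the other terms of Eq.~(\ref{energy}) are non-negative, and so
\be
K+U+I_R\leq C\qquad\text{for all }t .
\label{bounded}
\ee

\subsection{The infinite system limit}
\label{sec:limit}

We now show that any bound on $K+U+I_R$ which is continuous in $t$ and uniform in $R$ leads to a homogeneous solution. This solution obeys the same bound, up to a constant factor.

{\it Compactness.} We regard each periodic solution as a point process on $\R^d\times\mathcal M$. Here $\mathcal M=\R^d\times C([0,\infty),\R^d)$ is the space of initial velocities and displacements, with a bounded complete metric. A family of such processes is tight if two conditions hold in each closed ball. The numbers of points must be tight, and the probability of a point outside a suitable compact set must be uniformly small (\cite{DVJ}, Prop.~11.1.VI).

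The first condition holds because the density is at most $n_0$. For the second, the averages of $\sum_{x_i(0)\in Q}|v_i^0|^2$ and of $\sum_{x_i(0)\in Q}\int_0^T|\dot x_i|^2dt$ are bounded. It then follows from Markov's inequality and the Arzel\`a--Ascoli theorem.

By Skorokhod's representation we may assume that a subsequence converges almost surely. The particles starting in a given ball can then be labelled so that their initial data converge, and their paths converge locally uniformly. The limit has property 1. The integral of $|\dot x|^2$ over a time interval is lower semicontinuous. By Fatou's lemma the limiting paths are thus absolutely continuous, and $K(t)$ obeys the assumed bound for almost all $t$.

{\it Convergence of sums.} Let $\phi$ be continuous and $O(r^{-d-\zeta})$. We claim that $\sum_l\phi(x-x_l(t))$ converges in probability, uniformly for $|x|\leq M$ and $t\leq T$. This is clear for the finitely many particles with $|x_l(0)|\leq M'$. Cover space by unit balls centered at the points $y$ of a grid. By Lemma~\ref{lem3}, the supremum of the contribution of the other particles has mean at most
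\[
C_M\sum_y\frac{(1+|y|)^{-d-\zeta}}{1+(M'-|y|-1)_+}.
\]
This tends to zero as $M'\to\infty$. The estimate is uniform in $R$ and holds also for the limit, which proves the claim.

Fatou's lemma now transfers the bounds on $U(t)$ and on $I_{R'}(t)$ to the limit, for every $t$ and every fixed $R'$. Letting $R'\to\infty$ gives property 2.

{\it Equations of motion.} Fix $i$, $j$ and $T$. The two paths stay in a ball $|x|\leq M$ with a probability close to one if $M$ is large. The force difference in the periodic system has three parts.
\begin{itemize}
\item The part due to $V_1+V^{R'}$, for fixed $R'$, converges by the claim just proved.
\item The part due to the cores involves, by Lemma~\ref{lem3}, only particles with $|x_l(0)|\leq M'$, except on an event of probability $O(1/M')$. By Lemma~\ref{lem4} the limiting paths stay away from contact. Each of these finitely many terms therefore converges uniformly in time.
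\item The part due to the scales $s>R'$ is at most $2M\int_{R'}^R\sup_{|x|\leq M}|\nabla F_s|\,ds/s$. By Lemma~\ref{lem1} its time integral has mean at most $C_{M,T}R'^{-\eta}$. The same is true in the limit.
\end{itemize}
Letting $R\to\infty$, then $R'\to\infty$, and finally $M\to\infty$, we obtain Eq.~(\ref{newton}).

In summary, we have proved the following two results.

\begin{theorem}\label{th1}
Let $\gamma\geq d-2$, with a hard core and either sign of $g$. Every state with $K+U+\Phi^2<\infty$ has a global homogeneous solution. For almost all $t$, the quantity $K+U+\Phi^2$ is bounded by the right-hand side of Eq.~(\ref{growth}).
\end{theorem}

\begin{theorem}\label{th2}
Let $\gamma<d-2$ and $g>0$, with a hard core, or with a soft core and $V_0$ stable. Every state with $K+U+W<\infty$ has a global homogeneous solution, for which $K+U+W$ is essentially bounded on $[0,\infty)$.
\end{theorem}

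For gravity in $d=3$ we have $\lambda_*^2=4\pi Gn_*$, the square of the Jeans rate at density $n_*$.

In Theorem~\ref{th1} the individual forces $F_i$ are also defined, since $\int_1^RF_s\,ds/s$ converges in mean square. By Eq.~(\ref{newton}), the vector $x_i(t)-x_i(0)-tv_i^0-\int_0^t(t-t')F_i\,dt'$ does not depend on $i$. Subtracting it from all the paths changes no force. It gives a solution of $\ddot x_i=F_i$ with the regularized force of \cite{kiessling,GJMS}.

\section{Attractive forces of longer range than gravity}
\label{sec:non}

In this section $2<\alpha<4$ and $g<0$, and the core may be soft or hard. We suppose that a homogeneous solution exists on some interval $[0,T]$, and derive a constraint on its initial state. Constants may depend on the solution, but not on $t$ or on the scale $R\geq3$. Statements at a fixed time hold for almost all $t$.

We call $b$ an {\it $R$-bump} if, for all $m$ and $N$,
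\[
|\nabla^mb(x)|\leq C_{m,N}R^{-d-m}(1+|x|/R)^{-N},
\]
with constants independent of $R$ and of any other parameter in $b$. By Lemma~\ref{lem2}, any translate of an $R$-bump satisfies
\be
\|\la b,\delta n\ra\|\leq CR^{-\alpha/2}.
\label{bump}
\ee
In particular $\|\rho_s\|+s\|\nabla\rho_s\|\leq Cs^{-\alpha/2}$. We also use the weight $\omega_R(x)=R^{-d}(1+r^2/R^2)^{-d-1}$. It satisfies Eq.~(\ref{bump}) as well, and
\be
\omega_R(y)\leq C\omega_R(z)\,(1+|y-z|/R)^{2d+2}.
\label{peetre}
\ee

\subsection{The force acting on a long wave}

By Eq.~(\ref{diff}), force differences can be computed from $F_i^0+G(x_i)$, where
\be
G(x)=\int_1^RF_s(x)\dss+\int_R^\infty\big[F_s(x)-F_s(0)\big]\dss .
\ee
Let $\Lambda$ be the Fourier multiplier defined by
\be
\Lambda(k)^2=-n_0k^2\hat V^\infty(k)=n_0|\kappa|\,|k|^{2-\alpha}\int_{|k|}^\infty y^{\alpha-1}e^{-y^2/2}dy ,
\label{Lambda}
\ee
and let $\lambda=R^{\alpha/2-1}$ be its order of magnitude at $|k|\sim1/R$. We need three facts:
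\begin{align}
n_0\int\nabla\psi\cdot G\,dx&=\la\Lambda^2\psi,\delta n\ra,\label{Ga}\\
\Big\|\int b\cdot G\,dx\Big\|&\leq C\lambda,\label{Gb}\\
\E\,|\la b\cdot G,\delta n\ra|&\leq CR^{-1}\ln R .\label{Gc}
\end{align}
Here $\hat\psi$ is smooth with compact support away from $k=0$, and $b$ is a deterministic vector-valued $R$-bump.

Integration by parts gives $\int b\cdot F_s\,dx=\kappa s^\alpha\la p_s*\nabla\cdot b,\delta n\ra$. Taking $b=\nabla\psi$, whose integral vanishes, and integrating over $s$, we obtain Eq.~(\ref{Ga}).

For $s\leq R$ the function $R\,p_s*\nabla\cdot b$ is an $R$-bump. These scales therefore contribute at most $C\int_1^Rs^\alpha R^{-1-\alpha/2}ds/s\leq C\lambda$ to Eq.~(\ref{Gb}). For $s\geq R$, Lemma~\ref{lem1} gives $\|F_s(x)-F_s(0)\|\leq C|x|s^{\alpha/2-2}$. These scales also contribute at most $C\lambda$.

Equation~(\ref{Gc}) expresses the conservation of momentum, which yields the factor $1/R$. For $s\leq R$ we write
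\be
\la b\cdot F_s,\delta n\ra=-\kappa s^\alpha\int\nabla\rho_s(z)\cdot\Big[b(z)\rho_s(z)+\big\la h_s(z-\cdot)\,[b(\cdot)-b(z)],\delta n\big\ra\Big]dz .
\ee
The first term equals $\frac12\kappa s^\alpha\int\rho_s^2\,\nabla\cdot b\,dz$, whose mean modulus is at most $C/R$. In the second, the test function is $(s/R)\,\omega_R(z)$ times an $s$-bump centered at $z$. This follows from the mean value theorem and Eq.~(\ref{peetre}), the Gaussian absorbing all powers of $|y-z|/s$. By Eq.~(\ref{bump}) and the Cauchy--Schwarz inequality, the mean modulus of this term is at most
\[
Cs^\alpha\cdot s^{-1-\alpha/2}\cdot(s/R)\,s^{-\alpha/2}=C/R .
\]
Integration over $1\leq s\leq R$ gives $CR^{-1}\ln R$. For $s\geq R$ we write instead
\be
\la b\cdot[F_s-F_s(0)],\delta n\ra=-\kappa s^\alpha\int\nabla\rho_s(z)\cdot\big\la[h_s(z-\cdot)-h_s(z)]\,b(\cdot),\delta n\big\ra\,dz .
\ee
The test function is now $(R/s)\,\omega_s(z)$ times an $R$-bump. The mean modulus is thus at most $Cs^{\alpha/2-2}R^{1-\alpha/2}$. Since $\alpha<4$, its integral over $s\geq R$ is at most $C/R$. This proves Eq.~(\ref{Gc}).

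\subsection{Evolution of the growing mode}

Fix a real function $\phi$ such that $\hat\phi$ is smooth with compact support away from $k=0$. Put
\be
\phi_R(x)=R^{-d}\phi(x/R),\qquad\psi_t=\lambda\,\Lambda^{-1}e^{-t\Lambda}\phi_R .
\ee
By Eq.~(\ref{Lambda}), on the support of $\hat\phi$ the function $\Lambda(k/R)/\lambda$ is bounded away from zero, and is bounded with all its derivatives, uniformly in $R$. Hence there is $c>0$ such that $\psi_t$ and $\Lambda\psi_t/\lambda$ are $e_t$ times $R$-bumps, where $e_t=e^{-c\lambda t}$.

In linear theory $\la\Lambda\psi_t,\delta n\ra+\la\nabla\psi_t,\bj\ra$ would be conserved. We modify this quantity so that it involves only relative velocities. Let
\be
m=\la p_R,n\ra,\qquad B=\la\nabla\psi_t,n\ra=\la\nabla\psi_t,\delta n\ra,\qquad A=B/m,\qquad b=\nabla\psi_t-A\,p_R .
\ee
Then $\sum_ib(x_i)=0$ at all times. We define
\be
H(t)=\la\Lambda\psi_t,\delta n\ra+\sum_ib(x_i)\cdot v_i .
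\ee

We work on the event $\mathcal A_R$ on which $m\geq n_0/2$ and $\la\omega_R,n\ra\leq2n_0\int\omega_1$ throughout $[0,T]$. Its probability tends to one as $R\to\infty$. Indeed, at $t=0$ both quantities are within $O(R^{-\alpha/2})$ of their means, by Eq.~(\ref{bump}). Their time derivatives are bounded by $CR^{-1}\sum_i\omega_R(x_i)|v_i|$, which has mean $O(1/R)$.

Let $\mathcal K=\sum_i\omega_R(x_i)|v_i|^2$, so that $\E\mathcal K\leq C$. On $\mathcal A_R$ we have
\be
\sum_i\omega_R(x_i)|v_i|\leq C\mathcal K^{1/2},\qquad|A|\leq Ce_tR^{-1},\qquad|\dot A|\leq C|\la\nabla\Lambda\psi_t,\delta n\ra|+Ce_tR^{-2}\mathcal K^{1/2}.
\label{A}
\ee
The last bound follows from $\dot B=-\la\nabla\Lambda\psi_t,\delta n\ra+\sum_i(v_i\cdot\nabla)\nabla\psi_t(x_i)$ and $\dot m=\la\nabla p_R,\bj\ra$.

We now differentiate $H$; the term by term differentiation is justified below. The two terms $\pm\la\nabla\Lambda\psi_t,\bj\ra$ cancel. By Eq.~(\ref{Ga}), so do $-\la\Lambda^2\psi_t,\delta n\ra$ and $n_0\int\nabla\psi_t\cdot G\,dx$. There remains
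\be
\dot H=\sum_iv_i\cdot(v_i\cdot\nabla)b(x_i)-\dot A\cdot\la p_R,\bj\ra+\la b\cdot G,\delta n\ra-n_0A\cdot\!\int p_RG\,dx+\sum_ib(x_i)\cdot F_i^0 .
\label{Hdot}
\ee
We estimate the five terms in turn. All means are those of the modulus, restricted to $\mathcal A_R$.
\begin{enumerate}
\item The first term is at most $Ce_tR^{-2}\mathcal K$.
\item By Eqs.~(\ref{A}) and (\ref{bump}), the second has mean at most $Ce_t(\lambda R^{-1-\alpha/2}+R^{-2})\leq Ce_tR^{-2}$.
\item For the third, we apply Eq.~(\ref{Gc}) to $\nabla\psi_t$, and to $p_R$ times each basis vector, and use the bound on $|A|$. The mean is at most $Ce_tR^{-2}\ln R$.
\item Since $\|B\|\leq Ce_tR^{-1-\alpha/2}$, Eq.~(\ref{Gb}) shows that the fourth has mean at most $Ce_tR^{-2}$.
\item For all $x$ and $y$ we have $|b(x)-b(y)|\leq Ce_tR^{-2}|x-y|\,[\omega_R(x)+\omega_R(y)]$. As $\nabla V_0$ is odd, the fifth term is at most
\[
Ce_tR^{-2}\sum_i\omega_R(x_i)\sum_{l\neq i}|x_{il}|\,|\nabla V_0(x_{il})| .
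\]
The part of this double sum due to $V_1$ has mean at most $C\,\E\,n(Q)^2\leq C$. For the core, Eq.~(\ref{steep}) and Lemma~\ref{lem4} give, for $0<\varepsilon\leq1$,
\[
|\nabla\Theta^4(x_{il})|\leq C_\varepsilon(1+Z)^\varepsilon R^{\varepsilon(d+1)}\,(1+|x_i|/R)^{d+1}\,[1+\Theta(x_{il})^4]\,\mathbf 1_{|x_{il}|\leq r_c}.
\]
The weight $\omega_R(x)(1+|x|/R)^{d+1}$ has a finite integral, independent of $R$, and $U$ is bounded. The core part of the double sum is therefore at most $(1+Z)^\varepsilon R^{\varepsilon(d+1)}$ times a variable of bounded mean.
\end{enumerate}

To justify Eq.~(\ref{Hdot}), fix one particle, labelled $1$. Because $\sum_ib(x_i)\equiv0$, we may replace $v_i$ in $H$ by $v_i-v_1$. By Eq.~(\ref{newton}) this difference is absolutely continuous, with initial value $v_i^0-v_1^0$ and derivative $F_i-F_1$. The terms containing $v_1$ and $F_1$ drop out of $\dot H$ for the same reason.

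It remains to see that the series of derivatives converge absolutely in $L^1(0,T)$, almost surely on $\mathcal A_R$. For the terms containing velocities this holds because $\mathcal K^{1/2}$, $v_1$ and $\dot A$ belong to $L^2(0,T)$. For $F_i^0$ it follows from estimate 5, which is equally valid without the factor $|x_{il}|$. For $G$, Lemmas~\ref{lem1} and \ref{lem2} give $\|\sup_{|x-y|\leq1}|G(x)|\,\|\leq C_R(1+|y|)$, so that $\sum_i\omega_R(x_i)|G(x_i)|$ has bounded mean.

Write $X_R=O_P(a_R)$ when $X_R/a_R$ is bounded in probability as $R\to\infty$. Since $\int_0^Te_t\,dt\leq C/\lambda$, and $Z$ does not depend on $R$, the five estimates give
\be
\int_0^T|\dot H|\,dt=O_P(\lambda^{-1}R^{-2+\varepsilon})\qquad\text{for every }\varepsilon>0 .
\ee
On $\mathcal A_R$ we also have $|H|\leq Ce_t(\lambda+\mathcal K^{1/2})$. The average of $|H|$ over $[T/2,T]$ is thus $O_P(\lambda e^{-c\lambda T/2})$. This is smaller than any power of $1/R$, {\it because $\lambda$ grows as a power of $R$}. Hence $H(0)=O_P(\lambda^{-1}R^{-2+\varepsilon})$. Finally, at $t=0$,
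\be
H(0)=\lambda\big[\la\phi_R,\delta n\ra+\la\nabla\Lambda^{-1}\phi_R,\bj\ra\big]-A\cdot\la p_R,\bj\ra ,
\ee
and the last term is $O_P(R^{-1-\alpha/2})=O_P(\lambda^{-1}R^{-2})$. Dividing by $\lambda$ and using $\lambda^2R^2=R^\alpha$, we arrive at the following sum rule.

\begin{theorem}\label{th3}
Let $\gamma<d-2$ and $g<0$, with a soft or a hard core. Suppose that an admissible state has a homogeneous solution on $[0,T]$ for some $T>0$. Then, for every $\phi$ as above and every $\varepsilon>0$, this state satisfies
\be
R^{\,d-\gamma-\varepsilon}\Big[\la\phi_R,\delta n\ra+\la\nabla\Lambda^{-1}\phi_R,\bj\ra\Big]\longrightarrow0\qquad\text{in probability as }R\to\infty .
\label{sumrule}
\ee
\end{theorem}

\subsection{States from which there is no dynamics}

Suppose that the law of the state is invariant under reversal of all the velocities. This is so if they vanish, or are independent and Maxwellian. Equation~(\ref{sumrule}) then holds with either sign of its second term. Adding the two versions, we get
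\be
R^{\,\alpha-\varepsilon}\la\phi_R,\delta n\ra\longrightarrow0\qquad\text{in probability}.
\label{sumrule2}
\ee
When $S(k)\sim k^\nu$ and $\la\phi_R,\delta n\ra$ has the size $R^{-(d+\nu)/2}$ of its standard deviation, this requires
\be
\nu\geq d-2\gamma .
\ee
The threshold is two powers of $k$ higher than that of the static condition (\ref{static}). In the examples below $\phi\neq0$, and the velocities are reversal invariant with $K<\infty$. Lattices are cubic, are translated uniformly at random, and have spacing $\ell>a$ in case (H).

{\it Poisson distribution and diluted lattice.} Consider a Poisson process in case (S). Alternatively, in either case, consider a lattice whose sites are occupied independently with a probability strictly between $0$ and $1$. Then $\|\rho_s\|^2\leq Cs^{-d}$, so the state is admissible for $\gamma>0$. By the central limit theorem, $R^{d/2}\la\phi_R,\delta n\ra$ tends to a non-degenerate Gaussian. (For the lattice one conditions on the translation; the conditional mean vanishes for large $R$ by Poisson summation.) Equation~(\ref{sumrule2}) therefore fails if $\gamma<d/2$. In $d=3$ and $d=4$ this covers the whole range $0<\gamma<d-2$.

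{\it Shuffled lattice.} Give the lattice sites independent, identically distributed displacements with non-degenerate covariance. We take them bounded, and in case (H) bounded by a constant less than $(\ell-a)/2$. Then $\|\rho_s\|^2\leq Cs^{-d-2}$, and the state is admissible. Now $R^{d/2+1}\la\phi_R,\delta n\ra$ tends to a non-degenerate Gaussian, so Eq.~(\ref{sumrule2}) fails if $\gamma<d/2-1$. For $d\leq2$ this covers all $\gamma<d-2$. For $d=3$ the first two examples together do so.

{\it An example for every $d$ and $\gamma$.} Choose $\beta$ with $\alpha/2-1<\beta<1$. Displace each lattice site $z$ along the first axis by
\be
u(z)=u_0\sum_{m\geq m_0}2^{-\beta m}\cos(2^{-m}z_1+\theta_m).
\ee
The phases $\theta_m$ are independent and uniform, $2^{-m_0}\leq\pi/\ell$, and $u_0>0$ is small enough to keep the cores apart. Let $b$ be an even $s$-bump. Expanding $b$ to first order in $u$ and using Poisson summation, we find
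\be
\la b,\delta n\ra=n_0u_0\sum_{m\geq m_0}2^{-(1+\beta)m}\,\hat b(2^{-m},0,\dots,0)\sin\theta_m+O(s^{-2}),
\ee
with a deterministic bound on the error. For $b=h_s$ this gives $\|\rho_s\|\leq Cs^{-1-\beta}$. Hence $W<\infty$, because $2+2\beta>\alpha$.

Now take $\hat\phi$ radial, supported in $1/2<|k|<2$, and equal to one at $|k|=1$. For $R=2^m$ we get
\[
\la\phi_R,\delta n\ra=n_0u_0R^{-1-\beta}\sin\theta_m+O(R^{-2}).
\]
Since $1+\beta<2<\alpha$, this violates Eq.~(\ref{sumrule2}).

Combining the last example with Theorems~\ref{th1} and \ref{th2}, we obtain the classification announced in the introduction.

\begin{corollary}
Consider particles with a hard core, with $\gamma>\max(d-4,-2)$, at a density $n_0<a^{-d}$. If $g>0$ or $\gamma\geq d-2$, every admissible state has a global homogeneous solution. If $g<0$ and $\gamma<d-2$, there are admissible states which have no homogeneous solution on any time interval.
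\end{corollary}

Non-existence has a direct consequence for finite systems. For each of the excluded states and each $T>0$, the periodic approximations satisfy
\[
\sup_{t\leq T}\,(K+U+W_R)\to\infty\qquad\text{as }R\to\infty .
\]
Otherwise the argument of Sec.~\ref{sec:limit}, applied on $[0,T]$ to a subsequence, would produce a solution.

\section{Discussion and conclusions}
\label{sec:disc}

We conclude by relating these results to previous work, and by indicating their limits.

The study of the force in a frozen configuration goes back to Holtsmark and to Chandrasekhar \cite{chandra}. Besides \cite{GJMS,GJ}, we mention two rigorous treatments. Nota, Simonella and Vel\'azquez \cite{NSV} constructed the fields generated by fixed Poisson sources in $d=3$ for $\gamma>1/2$. Sodin, Wennman and Yakir \cite{SWY} gave a spectral criterion for the existence of a stationary Coulomb field in the plane. The sources do not move in these works. Theorem~\ref{th1} shows that for $\gamma\geq d-2$ the finiteness of the force variance survives the nonlinear evolution. Theorem~\ref{th3} shows that for $\gamma<d-2$ a well defined force does not ensure a dynamics. A three-dimensional Poisson distribution with an attractive force and $1/2<\gamma<1$ satisfies Eq.~(\ref{static}), and yet has no homogeneous solution. Theorem~\ref{th2} shows that the condition $\gamma\geq d-2$ of \cite{GJMS} is not necessary for repulsive forces.

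The construction of infinite dynamics out of equilibrium began with Lanford \cite{lanford} in $d=1$. It was continued by Dobrushin and Fritz \cite{DF} in $d\leq2$, who also used a potential diverging at a hard core, and by Caglioti, Marchioro and Pulvirenti \cite{CMP} in $d=3$. Potentials of infinite range, with sufficiently fast decay, were treated in \cite{BPY,CMS}. One-dimensional Coulomb systems were treated in \cite{MP}. Several of these works also prove uniqueness, which we do not.

The closest antecedent of Sec.~\ref{sec:exist} is the work of Siegmund-Schultze \cite{SS}. For short-range forces he obtained existence in any dimension from translation invariant states of finite specific energy. The use of homogeneity to turn a bound on the mean energy into control of the paths is his idea. Periodic approximation of homogeneous random solutions is also familiar in hydrodynamics \cite{VF}. What is added here is the treatment of non-summable forces, including attractive ones, for which the energy is not bounded below and its conservation gives no bound by itself.

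Several other ingredients have known counterparts. Equation~(\ref{Y}) is analogous to Loeper's estimate \cite{loeper} of a field energy by a transport distance at bounded density. Equation~(\ref{Gc}) is a statistical version of the commutator estimates used in mean-field limits \cite{serfaty}. Hess-Childs, Rosenzweig and Serfaty \cite{HRS} prove such estimates for Riesz potentials, and also represent the potential as an integral over scales. The weakness of the action of small scales on large ones, due to momentum conservation, is a classical argument in cosmology \cite{peebles}. The linear theory for power-law potentials is discussed in \cite{chavanis}. That unbounded linear growth rates can force a nonlinear problem to have no solution is known for partial differential equations \cite{metivier}. We know of no earlier result of this kind for an infinite particle system.

The following questions remain open here. We have not shown that the solutions are unique, or that the whole sequence of periodic approximations converges. Theorem~\ref{th1} uses the hard core in an essential way, through $n_*$, and says nothing about softened gravity or point masses. It also does not cover states in which only force differences are defined. Theorem~\ref{th3} does not exclude solutions of infinite energy or solutions which break homogeneity. We do not claim that the sum rule is sufficient, and it leaves undecided, for example, the shuffled lattice in $d=3$ with $1/2\leq\gamma<1$. Finally, for $\gamma\leq d-4$ the energy no longer controls force differences, and a different notion of solution would be needed.

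\appendix

\section{Estimates on the fields}
\label{app:fields}

{\it Proof of Lemma~\ref{lem1}.} We have $\nabla F_s=-\kappa s^\alpha\nabla h_s*\nabla\rho_s$. For $s\geq1$,
\[
\int\sup_{|x|\leq M}|\nabla h_s(x-y)|\,dy\leq C_M/s .
\]
By Minkowski's inequality, the quantity to be estimated is thus at most $C_Ms^{\alpha-1}\|\nabla\rho_s\|$, where $\|\nabla\rho_s\|^2=\int k^2e^{-s^2k^2/2}d\sigma$. Keeping only the scales between $s/3$ and $s/2$ in $\hat V^R$ gives
\[
|\hat V^R(k)|\geq c\,s^\alpha e^{-s^2k^2/8}.
\]
It follows that $s^\alpha\|\nabla\rho_s\|\leq C\Phi_R$, which proves the lemma for $\alpha\leq2$. Since $k^2e^{-s^2k^2/2}\leq Cs^{-2}e^{-s^2k^2/8}$, it also follows that $s^{\alpha+2}\|\nabla\rho_s\|^2\leq CW_R$. This proves the lemma for $\alpha>2$.

{\it Proof of Lemma~\ref{lem2}.} The quantity $\|\rho_s\|^2=\int e^{-s^2k^2/2}d\sigma$ decreases with $s$. Integrating over $[s/2,s]$ gives $\|\rho_s\|^2\leq CWs^{-\alpha}$ for $s\geq2$. Since $\mathbf 1_Q\leq Ch_2$, we obtain $\E\,n(Q)^2\leq C(1+W)$. For $s<2$, the inequality $h_s\leq Cs^{-d}h_2$ gives $\|\rho_s\|^2\leq C(1+W)s^{-2d}$. Taking $s=1/q$, we conclude that for all $q>0$
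\[
\sigma(|k|\leq q)\leq C(1+W)\,q^\alpha(1+q)^{2d}.
\]
Now $|\hat\phi(k)|$ is at most $C(1+s|k|)^{-d-2}$ times the integral in the statement. We sum over the ball $|k|\leq1/s$ and the shells $2^{m-1}<s|k|\leq2^m$. The result is a multiple of $(1+W)s^{-\alpha}\sum_m2^{(\alpha-4)m}$, and the series converges because $\alpha<4$.

\section{Estimates on the trajectories}
\label{app:paths}

{\it Proof of Lemma~\ref{lem3}.} Let $\ell_i$ be the length of the $i$-th path. Then $\E\sum_{x_i(0)\in Q}\ell_i^2\leq2T\int_0^TK\,dt$. For a given displacement path, the starting points from which it meets a fixed unit ball form the unit neighborhood of a curve of length $\ell_i$. This set has volume at most $C(1+\ell_i)$. By translation invariance, the required mean is therefore at most
\[
C\,\E\sum_{x_i(0)\in Q}(1+\ell_i)\mathbf 1_{\ell_i\geq M}\leq\frac{C}{1+M}\,\E\sum_{x_i(0)\in Q}(1+\ell_i)^2 .
\]

{\it Proof of Lemma~\ref{lem4}.} Almost surely, for each pair, $\Theta(x_{ij}(0))$ is finite and $\Theta(x_{ij})^4$ and $|v_i-v_j|^2$ are integrable on $[0,T]$. Before the first contact of the pair, Eq.~(\ref{steep}) with $\varepsilon=1$ bounds the derivative of $\Theta(x_{ij})$ by $C(1+\Theta)^2|v_i-v_j|$. This is integrable. Hence $\Theta(x_{ij})$ stays bounded and no contact occurs. In the same way
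\[
\Big|\frac{d}{dt}\frac{\Theta(x_{ij})}{(1+|x_i|)^{d+1}}\Big|\leq C\,\frac{1+\Theta(x_{ij})^4+|v_i|^2+|v_j|^2}{(1+|x_i|)^{d+1}}\,\mathbf 1_{|x_{ij}|\leq r_c}.
\]
Each particle has a bounded number of neighbors within the distance $r_c$, and the weights of two neighbors are comparable. Summing over pairs and integrating in time, we find that
\[
Z=\sum_{i\neq j}\sup_{t\leq T}\frac{\Theta(x_{ij}(t))}{(1+|x_i(t)|)^{d+1}}
\]
has mean at most $C[1+U(0)]+C\int_0^T(1+K+U)\,dt<\infty$.

\section{Equivalence with exponential screening}
\label{app:screen}

In \cite{kiessling,GJMS} the pair force is multiplied by $e^{-\mu r}$, and the limit $\mu\to0$ is taken after summation. For the term $-\nabla V_0$ of Eq.~(\ref{split}) this has no effect, by dominated convergence. With $y=1/2s^2$, the other term is a constant times $x\int_0^{1/2}y^{\gamma/2}e^{-yr^2}dy$. We use
\[
e^{-\mu r}=\int_0^\infty e^{-\tau r^2}m_\mu(\tau)\,d\tau,\qquad m_\mu(\tau)=\frac{\mu\,e^{-\mu^2/4\tau}}{\sqrt{4\pi\tau^3}}\leq\frac C\tau .
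\]
The probability density $m_\mu$ concentrates at $\tau=0$ as $\mu\to0$.

In the product of the two integrals, the region $y+\tau>1/2$ gives a force bounded by $o(1)\,r\,e^{-r^2/2}$. Its sum over the particles vanishes in the limit. The region $y+\tau\leq1/2$ gives $\int_1^\infty w_\mu(s)f_s\,ds/s$, where
\[
w_\mu(s)=\int_0^{1/2s^2}(1-2s^2\tau)^{\gamma/2}m_\mu(\tau)\,d\tau .
\]
Split this integral at its midpoint. Since $\gamma>-2$, we see that $w_\mu$ is bounded uniformly in $\mu$ and $s$, and that $w_\mu(s)\to1$ for each $s$. By Lemma~\ref{lem1} and dominated convergence, the screened force differences tend to Eq.~(\ref{diff}). If $\Phi<\infty$, dominated convergence in the spectral representation shows also that $\int_1^\infty w_\mu F_s\,ds/s$ and $\int_1^RF_s\,ds/s$ have the same limit in mean square.

\end{document}
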